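\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb}
\usepackage{mathrsfs}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\DeclareMathOperator{\Int}{Int}
\newcommand*{\CC}{\mathbb C}
\newcommand*{\R}{\mathbb R}
\newcommand*{\N}{\mathbb N}
\newcommand*{\cO}{\mathscr O}
\newcommand*{\cF}{\mathscr F}
\newcommand*{\cI}{\mathscr I}
\newcommand*{\fm}{\mathfrak m}
\newcommand*{\red}{\mathrm{red}}
\newcommand*{\eps}{\varepsilon}

\begin{document}
\title[Commutative HFG algebras]{A short proof of the duality between
Stein spaces and commutative holomorphically finitely generated algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{32E10, 32C22, 32A38, 46H30}

\begin{abstract}
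A theorem of Pirkovskii identifies commutative holomorphically finitely generated
Fr\'echet algebras, contravariantly, with Stein spaces of finite embedding dimension.
Its proof rests on the Remmert-Bishop-Narasimhan-Wiegmann embedding theorem and on two
theorems of Forster. We give a short proof that assumes none of these results, and uses
only Cartan's Theorems A and B and the basic theory of complex spaces.
The main step is a construction of proper holomorphic maps from elementary symmetric
polynomials in high powers of holomorphic functions. It replaces both the special
analytic polyhedra and the Runge approximation of the classical arguments.
Singular and nonreduced spaces are included.
\end{abstract}

\maketitle

\section{Introduction}
\label{sect:intro}

Affine schemes of finite type over $\CC$ correspond to finitely generated commutative
algebras. To obtain a similar correspondence in complex analysis,
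A.~Yu.~Pirkovskii~\cite{Pir} allowed the generators of a Fr\'echet algebra to be
substituted into entire functions rather than polynomials. This leads to
{\em holomorphically finitely generated} (HFG) algebras; see Definition~\ref{def:HFG}.
The main theorem of~\cite{Pir}, announced in~\cite{Pir_ann}, describes the commutative ones.

\begin{theorem}[{Pirkovskii \cite[Theorems 3.22 and 3.23]{Pir}}]
\label{thm:main}
\leavevmode
\begin{enumerate}
\item[\upshape (i)] Up to topological isomorphism, the commutative HFG algebras are exactly
the algebras $\cO(X)$, where $X$ is a Stein space of finite embedding dimension.
\item[\upshape (ii)] The contravariant functor $X\mapsto\cO(X)$, from such spaces to
commutative HFG algebras and continuous homomorphisms, is an anti-equivalence of categories.
\end{enumerate}
\end{theorem}

In \cite{Pir} this is deduced from three earlier theorems. Two are due to O.~Forster:
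the description of the quotients of a Stein algebra~\cite[Satz~2]{For_prim}, and the duality
between Stein spaces and Stein algebras~\cite[Satz~1]{For}. The third is the theorem of
Remmert, Narasimhan, Bishop, and Wiegmann \cite{Rem,Nar,Bish,Wieg}, which embeds each Stein
space of finite embedding dimension in some $\CC^N$ as a closed subspace.
Most of the difficulty lies there. Theorem~\ref{thm:main} in turn implies the existence of
such an embedding, so a simpler proof has to simplify this step.

The hard part of the embedding theorem is properness.
Bishop~\cite{Bish} constructs special analytic polyhedra by removing the defining
functions of a polyhedron one at a time. He uses them to build an almost proper map,
which is then completed to a proper one by Oka-Weil approximation
(see also \cite[Chap.~VII]{GuRo} and \cite[\S5.3]{Hor}).
Narasimhan~\cite{Nar} covers the space by finitely many families of disjoint open sets with
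suitable Runge properties, and approximates on each family.
We need none of these constructions. Suppose that $h_1,\ldots ,h_m$ are holomorphic
functions such that $\max_i|h_i|<1$ on a compact set $K$ and $\max_i|h_i|>1$ on a compact
set $L$. The problem is that $m$ depends on $K$ and $L$. However, if the embedding dimension is
at most $n$, then after a generic rescaling at most $2n+1$ of the $|h_i|$ attain the maximum
at any point of $L$. It follows that the first $2n+1$ elementary symmetric polynomials in
$h_1^k,\ldots ,h_m^k$ form, for large $k$, a map that is small on $K$ and large on $L$.
Two series of such maps make up a proper map.

This construction occupies Section~\ref{sect:proper} and is the contribution of the present
paper; we do not know of an earlier occurrence of it. Its ingredients have precedents.
High powers of the defining functions of a polyhedron are already used by Bishop.
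The domination of a symmetric polynomial in high powers by a single term is the principle
of the Dandelin-Lobachevsky-Graeffe method for finding roots~\cite{House}.
Sorting points by the number of dominant functions is a familiar device for open coverings
(cf.~\cite[Lemma~5.9]{MS}).

The remaining arguments are classical in substance, and we give them in full so that
the whole proof can be checked here. In Section~\ref{sect:embed} we separate points and
tangent vectors by the usual combination of Baire's theorem with induction on dimension
(cf.~\cite{Grauert}). Section~\ref{sect:HFG} completes the proof of Theorem~\ref{thm:main}.
Since our spaces are by then embedded in $\CC^N$, we can replace Forster's theorems by two
short lemmas on entire functions, the first of which goes back to H.~Cartan~\cite{Cartan}.

\section{Preliminaries and notation}
\label{sect:prelim}

Algebras, subalgebras, and homomorphisms are unital and are taken over $\CC$.
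A {\em Fr\'echet-Arens-Michael algebra} is a complete Hausdorff topological algebra whose
topology is given by countably many submultiplicative seminorms. An example is Taylor's
algebra $\cF_N$ \cite{Taylor}. It consists of the series $f=\sum_\alpha c_\alpha\zeta_\alpha$,
taken over all words $\zeta_\alpha$ in noncommuting variables $\zeta_1,\ldots ,\zeta_N$,
for which all the norms $\sum_\alpha |c_\alpha|\rho^{|\alpha|}$ $(\rho>0)$ are finite.
Here $|\alpha|$ is the length of the word. If $A$ is a Fr\'echet-Arens-Michael algebra and
$a\in A^N$, then substitution of $a_i$ for $\zeta_i$ defines a continuous homomorphism
$\cF_N\to A$, $f\mapsto f(a)$.

\begin{definition}[\cite{Pir}]
\label{def:HFG}
Let $A$ be a Fr\'echet-Arens-Michael algebra. A subalgebra $B$ is
{\em holomorphically closed} if $f(b)\in B$ whenever $k\in\N$, $f\in\cF_k$, and $b\in B^k$.
We call $A$ an {\em HFG algebra} if it has a finite subset that lies in no proper
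holomorphically closed subalgebra.
\end{definition}

Complex spaces are Hausdorff and second countable, and need not be reduced.
The elements of $\cO(X)$ are the global sections of the structure sheaf $\cO_X$.
The {\em hull} of a compact set $K\subseteq X$ is
\[
\widehat K=\bigl\{ x\in X : |f(x)|\le\sup\nolimits_K |f| \text{ for all } f\in\cO(X)\bigr\}.
\]
The space $X$ is {\em Stein} if all such hulls are compact and $\cO(X)$ separates the points
of $X$. Clearly, polydisks and closed subspaces of $\CC^N$ are Stein.

Let $\fm_x$ be the maximal ideal of $\cO_{X,x}$, and let $T_xX=(\fm_x/\fm_x^2)^*$.
The {\em embedding dimension} of $X$ is $\sup_x\dim T_xX$. The spaces $T_xX$ together form
a complex space $TX$, which we endow with the reduced structure. If $X$ is locally defined
in an open set $D\subseteq\CC^n$ by the ideal $(u_1,\ldots ,u_r)$, then $TX$ is locally the
analytic set
\begin{equation}
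\label{TX}
\bigl\{ (x,v)\in D\times\CC^n : u_i(x)=0,\ (du_i)_x(v)=0 \quad (i=1,\ldots ,r)\bigr\}.
\end{equation}
Each $f\in\cO(X)$ gives a holomorphic function $(x,v)\mapsto df_x(v)$ on $TX$.

Besides Oka's coherence theorem, we use the following textbook facts
(see \cite{GR_coh,GR_Stein}).
\begin{enumerate}
\item[(F1)] Each $x\in X$ has a neighborhood isomorphic to a closed subspace of an open
subset of $\CC^e$, where $e=\dim T_xX$. The reduction $X_\red$ is a closed subspace of $X$.
\item[(F2)] Morphisms $b\colon Y\to\CC^N$ correspond bijectively to $N$-tuples in $\cO(Y)$,
via $b\mapsto (b^*z_1,\ldots ,b^*z_N)$.
\item[(F3)] $\cO(X)$ is canonically a Fr\'echet algebra, and each morphism $u\colon Y\to X$
induces a continuous homomorphism $u^*\colon\cO(X)\to\cO(Y)$. For reduced $X$, the topology
is that of uniform convergence on compact sets.
\item[(F4)] A nowhere dense analytic subset of a reduced complex space of dimension at most
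$d$, where $d\ge 0$, has dimension at most $d-1$. (We put $\dim\varnothing=-1$.)
\item[(F5)] An upward directed family of coherent ideal sheaves on $\CC^N$ is stationary over
each bounded open set.
\item[(F6)] On a Stein space, each coherent sheaf is generated by its global sections
(Theorem~A) and has no cohomology in positive degrees (Theorem~B).
\end{enumerate}
In particular, if $X$ is the closed subspace of a Stein space $S$ defined by a coherent ideal
sheaf $\cI$, then the restriction map $\cO(S)\to\cO(X)$ is onto by Theorem~B.
By (F3) and the Open Mapping Theorem, it induces a topological isomorphism
\begin{equation}
\label{restr}
\cO(S)/\cI(S)\cong\cO(X).
\end{equation}
The symbol $\|\cdot\|$ denotes the maximum norm on $\CC^d$.

\section{Proper maps}
\label{sect:proper}

In this section and the next, $X$ is a Stein space of embedding dimension at most $n$, and
\[
d=2n+1.
\]

\begin{lemma}
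\label{lemma:ties}
Let $g_1,\ldots ,g_m\in\cO(X)$. For almost every $t\in\R^m$, there is no point $x\in X$ at which
$d+1$ of the numbers $e^{t_1}|g_1(x)|,\ldots ,e^{t_m}|g_m(x)|$ are equal and nonzero.
\end{lemma}
\begin{proof}
It suffices to consider one set of $d+1$ indices, say $1,\ldots ,d+1$.
If the corresponding numbers are equal and nonzero at some point, then
$(t_1-t_{d+1},\ldots ,t_d-t_{d+1})$ belongs to the image of the map
\[
\Lambda=\bigl(\log|g_{d+1}/g_1|,\ldots ,\log|g_{d+1}/g_d|\bigr),
\]
defined on the open set where $g_1\cdots g_{d+1}$ does not vanish.
By (F1), $\Lambda$ is locally the restriction of a smooth map from an open subset of
$\CC^n=\R^{2n}$ to $\R^d$. Since $d>2n$ and $X$ is second countable, the image of $\Lambda$ has
measure zero. So does its preimage under the linear surjection
$t\mapsto (t_1-t_{d+1},\ldots ,t_d-t_{d+1})$.
\end{proof}

The next lemma is the key step. Its point is that $d$ does not depend on $K$ and $L$.

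\begin{lemma}
\label{lemma:key}
Let $K,L\subseteq X$ be disjoint compact sets with $\widehat K=K$. Then there are holomorphic maps
$P_k\colon X\to\CC^d$ $(k\in\N)$ such that $\| P_k\|\to 0$ uniformly on $K$ and
$\| P_k\|\to\infty$ uniformly on $L$.
\end{lemma}
\begin{proof}
For each $x\in L$ there is $h\in\cO(X)$ with $|h|<1$ on $K$ and $|h(x)|>1$.
Since $L$ is compact, we can find $h_1,\ldots ,h_m\in\cO(X)$ such that
\[
\max_i |h_i|<1 \text{ on } K,\qquad \max_i |h_i|>1 \text{ on } L.
\]
These inequalities persist when the $h_i$ are multiplied by constants close to $1$.
By Lemma~\ref{lemma:ties}, we may therefore assume that at each point of $L$ the maximum is
attained by at most $d$ indices. For $J\subseteq\{ 1,\ldots ,m\}$, write $h_J=\prod_{i\in J} h_i$,
and let
\[
P_k=\Bigl(\sum_{|J|=1} h_J^k,\ \sum_{|J|=2} h_J^k,\ \ldots ,\ \sum_{|J|=d} h_J^k\Bigr),
\]
an empty sum being zero. Clearly, $P_k\to 0$ uniformly on $K$.

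Fix $x\in L$. Let $J$ be the set of indices at which $|h_i(x)|$ is maximal, and let $s=|J|$, so
that $1\le s\le d$. Then $|h_J(x)|>1$, and $|h_J(x)|>|h_{J'}(x)|$ for every other set $J'$ of
$s$ indices. Hence there are $\theta>1$ and a neighborhood $U$ of $x$ on which
$|h_J|\ge\theta$ and $|h_J|\ge\theta |h_{J'}|$ for all such $J'$.
As soon as $\theta^k\ge 2^m$, the $s$th component of $P_k$ gives
\[
\| P_k\|\ge |h_J|^k\,(1-2^m\theta^{-k})\ge\theta^k-2^m \quad\text{on } U.
\]
Thus $\| P_k\|\to\infty$ uniformly on $U$. Finitely many such sets $U$ cover $L$.
\end{proof}

\begin{prop}
\label{prop:proper}
There exists a proper holomorphic map $G\colon X\to\CC^{2d}$.
\end{prop}
\begin{proof}
By taking hulls, we can exhaust $X$ by compact sets $K_j=\widehat K_j$ $(j\ge 1)$ with
$K_j\subseteq\Int K_{j+1}$. The compact set $L_j=K_{j+2}\setminus\Int K_{j+1}$ is disjoint from $K_j$,
and $X=K_2\cup L_1\cup L_2\cup\cdots$. Using Lemma~\ref{lemma:key}, choose holomorphic maps
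$F_j\colon X\to\CC^d$, one after another, such that
\[
\| F_j\|\le 2^{-j} \text{ on } K_j,\qquad
\| F_j\|\ge j+1+\sum_{i<j}\| F_i\| \text{ on } L_j.
\]
Put
\[
G=\Bigl(\sum_{j\text{ even}} F_j,\ \sum_{j\text{ odd}} F_j\Bigr).
\]
Both series converge uniformly on compact sets. By (F3), they define a holomorphic map on $X_\red$,
which extends to $X$ by~\eqref{restr}. Let $x\in L_j$. The series containing $F_j$ does not
contain $F_{j+1}$, and $x\in K_i$ for all $i\ge j+2$. Therefore
\[
\| G(x)\|\ge \| F_j(x)\|-\sum_{i<j}\| F_i(x)\|-\sum_{i\ge j+2} 2^{-i}\ge j.
\]
Hence, for each $j$, the closed set $\{\| G\|\le j\}$ is contained in the compact set
$K_2\cup L_1\cup\cdots\cup L_j$. Thus $G$ is proper.
\end{proof}

\section{Closed embeddings}
\label{sect:embed}

\begin{lemma}
\label{lemma:immersion}
There exists an injective holomorphic map $H\colon X\to\CC^d$ whose differential is injective
on every $T_xX$.
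\end{lemma}
\begin{proof}
Consider the reduced complex space
\[
Z_0=\bigl\{ (x,y)\in X_\red\times X_\red : x\ne y\bigr\}\sqcup\bigl\{ (x,v)\in TX : v\ne 0\bigr\}.
\]
By (F1) and \eqref{TX}, it is locally an analytic set in an open subset of $\CC^{2n}$, so
$\dim Z_0\le 2n$. For $f\in\cO(X)$, define $\delta f\in\cO(Z_0)$ to be $f(x)-f(y)$ on the first part
and $df_x(v)$ on the second.

For each $p\in Z_0$, the linear functional $f\mapsto\delta f(p)$ is continuous and nonzero.
On the first part this holds because $\cO(X)$ separates points. On the second part it holds because
the restriction map $\cO(X)\to\cO_{X,x}/\fm_x^2$ is continuous and onto by~\eqref{restr}.
By Baire's theorem, a Fr\'echet space is not a countable union of closed hyperplanes.
So for each countable subset of $Z_0$ there is $f\in\cO(X)$ such that $\delta f$ has no zeros on it.

For $j=1,\ldots ,d$ in turn, apply this to a countable dense subset of $Z_{j-1}$. Call the
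resulting function $f_j$, and let $Z_j=\{ p\in Z_{j-1} : \delta f_j(p)=0\}$.
Then $Z_j$ is a nowhere dense analytic subset of $Z_{j-1}$, so $\dim Z_j\le 2n-j$ by (F4).
Hence $Z_d=\varnothing$, which means that $H=(f_1,\ldots ,f_d)$ has the required properties.
\end{proof}

\begin{prop}
\label{prop:embed}
The map $\Phi=(G,H)$ is an isomorphism of $X$ onto a closed complex subspace of $\CC^{3d}$.
\end{prop}
\begin{proof}
Being proper and injective, $\Phi$ is a homeomorphism onto a closed set. It is therefore enough
to show that each $x\in X$ has a neighborhood that $\Phi$ maps isomorphically onto a locally closed
subspace of $\CC^{3d}$. By (F1), we can realize a neighborhood of $x$ as a closed subspace of an open set
$D\subseteq\CC^e$ in such a way that $T_xX=\CC^e$. After shrinking $D$, we can extend $\Phi$ to a
holomorphic map $D\to\CC^{3d}$. Its differential at $x$ is injective. After shrinking $D$ again,
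the extension is an isomorphism of $D$ onto a locally closed submanifold, and the claim follows.
\end{proof}

\begin{remark}
The classical proofs give a smaller target dimension than our $3d=6n+3$.
This makes no difference to Theorem~\ref{thm:main}, where the number of generators is not specified.
\end{remark}

\section{Commutative HFG algebras}
\label{sect:HFG}

We first unwind Definition~\ref{def:HFG}, along the lines of \cite[Section~3]{Pir}.

\begin{lemma}
\label{lemma:HFG}
A commutative Fr\'echet-Arens-Michael algebra $A$ is an HFG algebra if and only if there is a
continuous surjective homomorphism $\cO(\CC^N)\to A$ for some $N$.
\end{lemma}
\begin{proof}
For $a\in A^N$, let $B_a=\{ f(a) : f\in\cF_N\}$. This subalgebra contains $a_1,\ldots ,a_N$ and lies
in every holomorphically closed subalgebra that contains them. It is itself holomorphically closed.
Indeed, if $g\in\cF_k$ and $f_1,\ldots ,f_k\in\cF_N$, then the continuous homomorphism $f\mapsto f(a)$
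sends $g(f_1,\ldots ,f_k)\in\cF_N$ to $g(f_1(a),\ldots ,f_k(a))$.
Thus $A$ is an HFG algebra if and only if $A=B_a$ for some finite tuple $a$.

Since the $a_i$ commute, collecting like terms turns $f(a)$ into the value at $a$ of an entire power
series in commuting variables. Every such series $\sum_\nu c_\nu z^\nu$ occurs, namely for
$f=\sum_\nu c_\nu\zeta_1^{\nu_1}\cdots\zeta_N^{\nu_N}$. Hence $B_a$ is the image of the
continuous homomorphism $\cO(\CC^N)\to A$ given by substituting $a$. As polynomials are dense in
$\cO(\CC^N)$, every continuous homomorphism $\cO(\CC^N)\to A$ is of this form.
\end{proof}

The next two lemmas take the place of Forster's theorems.

\begin{lemma}[cf. \cite{Cartan}]
\label{lemma:ideal}
Let $I$ be a closed ideal of $\cO(\CC^N)$. Then the ideal sheaf $\cI$ generated by $I$ is coherent,
and $\cI(\CC^N)=I$.
\end{lemma}
\begin{proof}
Let $D$ be a bounded open polydisk centered at $0$. Applying (F5) to the ideal sheaves generated by
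finite subsets of $I$, we find $f_1,\ldots ,f_p\in I$ that generate $\cI|_D$.
Since $D$ is arbitrary, $\cI$ is coherent.
Let $f\in\cI(\CC^N)$. By Theorem~B for the kernel of the surjection $\cO_D^p\to\cI|_D$, we have
$f|_D=\sum_i a_i f_i$ with $a_i\in\cO(D)$. Replacing the $a_i$ by their Taylor polynomials, we obtain
elements of $I$ that converge to $f$ uniformly on compact subsets of $D$.
Since $D$ is arbitrary and $I$ is closed, $f\in I$. The inclusion $I\subseteq\cI(\CC^N)$ is obvious.
\end{proof}

\begin{lemma}
\label{lemma:faithful}
Let $X$ be a closed subspace of $\CC^N$, and let $Y$ be a complex space. Then each continuous
homomorphism $\varphi\colon\cO(X)\to\cO(Y)$ equals $u^*$ for a unique morphism $u\colon Y\to X$.
\end{lemma}
\begin{proof}
Let $\iota\colon X\to\CC^N$ be the inclusion, and let $\cI$ be the ideal sheaf of $X$.
By (F2), there is a unique morphism $b\colon Y\to\CC^N$ with $b^*z_i=\varphi(\iota^*z_i)$ for all $i$.
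We have
\begin{equation}
\label{agree}
b^*=\varphi\circ\iota^*,
\end{equation}
because both sides are continuous and agree on polynomials. In particular, $b^*$ annihilates
$\cI(\CC^N)$, which generates $\cI$ by Theorem~A. Hence $b=\iota\circ u$ for a unique morphism
$u\colon Y\to X$. Since $\iota^*$ is onto, \eqref{agree} gives $u^*=\varphi$.
If also $v^*=\varphi$, then $\iota\circ v=b$ by (F2), and so $v=u$.
\end{proof}

\begin{proof}[Proof of Theorem {\upshape\ref{thm:main}}]
Let $X$ be a Stein space of finite embedding dimension. By Proposition~\ref{prop:embed}, we may
regard it as a closed subspace of some $\CC^N$. By~\eqref{restr}, $\cO(X)$ is the quotient of
$\cO(\CC^N)$ by a closed ideal. Hence it is a Fr\'echet-Arens-Michael algebra, and it is an HFG algebra by
Lemma~\ref{lemma:HFG}.

Now let $A$ be any commutative HFG algebra. Lemma~\ref{lemma:HFG} and the Open Mapping Theorem give
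$A\cong\cO(\CC^N)/I$ for a closed ideal $I$. The sheaf $\cI$ of Lemma~\ref{lemma:ideal} defines a closed
subspace $X$ of $\CC^N$. This is a Stein space of embedding dimension at most $N$, and
$A\cong\cO(\CC^N)/\cI(\CC^N)\cong\cO(X)$ by~\eqref{restr}. This proves (i).

By (i), the functor in (ii) is well defined and essentially surjective. It is fully faithful by
Proposition~\ref{prop:embed} and Lemma~\ref{lemma:faithful}.
\end{proof}

\begin{remark}
Part (ii) remains true if the homomorphisms are not required to be continuous. This is due to
Forster~\cite{For_uniq}, and Benoist~\cite{Ben} has proved automatic continuity for arbitrary Stein spaces.
In our setting it suffices to check~\eqref{agree} without using the continuity of $\varphi$.
Given $y\in Y$ and $k\in\N$, each entire function $f$ is the sum of a polynomial and of finitely many
terms $(z-b(y))^\nu f_\nu$, where $|\nu|=k$ and $f_\nu$ is entire. So the germ of
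$b^*f-\varphi(\iota^*f)$ at $y$ lies in $\fm_y^k$ for all $k$, and it vanishes by Krull's
intersection theorem.
\end{remark}

\end{document}
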